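\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title[From Klein to Painlev\'e via a cubic]
{From Klein to Painlev\'e \\ via the roots of a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch showed that generating triples of three-dimensional complex reflection
groups give finite braid group orbits of $\SL_2(\IC)$ triples. He found the
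seven-branch algebraic solution of Painlev\'e VI attached in this way to
Klein's group, and proved that no equivalent solution has finite linear
monodromy.

We give short proofs of these three results, all checkable by hand. The first
is a homogeneity property of four traces. For the second, a symmetric form of
Painlev\'e VI reduces the differential equation to one quartic identity, and
the linear monodromy is read off from the branching. The third follows from the
denominators of the parameters alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $v_1,v_2,v_3$ be the roots of the cubic equation
$$v(v-3)^2=z,$$
regarded as functions of $z$, and put
$$X_i=\frac{2(v_i+2)}{7v_i(7-v_i)},\qquad
t=\frac{X_1-X_2}{X_1-X_3},\qquad y=\frac{X_1}{X_1-X_3}.$$
We will see that $y(t)$ is the solution of the sixth Painlev\'e equation which
Boalch \cite{k2p} attached to Klein's simple group of order $168$. Written in
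this way, it can be verified in about a page.

The equation in question (PVI) is
\begin{align*}
y''={}&\frac12\left(\frac1y+\frac1{y-1}+\frac1{y-t}\right)(y')^2
-\left(\frac1t+\frac1{t-1}+\frac1{y-t}\right)y'\\
&+\frac{y(y-1)(y-t)}{t^2(t-1)^2}
\left(\al+\frac{\be t}{y^2}+\frac{\gamma(t-1)}{(y-1)^2}
+\frac{\delta t(t-1)}{(y-t)^2}\right),
\end{align*}
and we express its constants through
$\theta=(\theta_1,\theta_2,\theta_3,\theta_4)$ by
$$\al=(\theta_4-1)^2/2,\quad \be=-\theta_1^2/2,\quad
\gamma=\theta_3^2/2,\quad \delta=(1-\theta_2^2)/2.$$
A local solution describes a family of rank two Fuchsian systems with poles at
$0,t,1,\infty$ and constant monodromy. This {\em linear monodromy} is a triple
in $\SL_2(\IC)$, up to conjugation, and continuing the solution moves the
triple by a pure braid. An algebraic solution therefore gives a finite braid
group orbit.

The main result of \cite{k2p} is that complex reflection groups provide such
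orbits, and that these lead beyond the finite subgroups of $\SL_2(\IC)$. It has
three parts.

1) An explicit map $\varphi$ from triples of pseudo-reflections in
$\GL_3(\IC)$ to $\SL_2(\IC)$ triples commutes with the braid group
(\cite{k2p} Theorem 1).

2) The orbit obtained from the Klein reflection group, of order $336$, has
seven points. It belongs to the algebraic solution
\begin{equation}\label{eq: klein}
\begin{aligned}
y&=-\frac{(5s^2-8s+5)(7s^2-7s+4)}{s(s-2)(s+1)(2s-1)(4s^2-7s+7)},\\
t&=\frac{(7s^2-7s+4)^2}{s^3(4s^2-7s+7)^2},
\end{aligned}
\end{equation}
with $\theta=(2,2,2,4)/7$ (\cite{k2p} Sections 2 and 5).

3) No solution equivalent to \eqref{eq: klein} under Okamoto's affine $F_4$
group has finite linear monodromy (\cite{k2p} Theorem 5).

In \cite{k2p} the first part is proved by computing the braid action on the
invariants of both kinds of triples, and again using work of
Balser--Jurkat--Lutz \cite{BJL} on the Laplace transform. The second uses
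Jimbo's asymptotic formula \cite{Jimbo}, numerical recognition of Puiseux
coefficients and computer algebra. The third needs an isomorphism between the
curves of equivalent solutions, and a case by case study of braid orbits in the
binary dihedral groups.

Other routes have appeared since. Dettweiler and Reiter \cite{DR2} identified
$\varphi$ with a middle convolution, whose braid equivariance is part of the
general theory in \cite{DR1}. The Klein solution also arises by pulling back a
hypergeometric equation along a family of degree twelve coverings (see
Vidunas--Kitaev \cite{VK} Section 5), and from the flat structures of
Kato--Mano--Sekiguchi \cite{KMS}. Once the formula is known, the direct way to
confirm it is to substitute it into PVI and then identify the linear monodromy
by Jimbo's formula, as explained in \cite{octa} Section 3. For the last step
one could instead invoke the classification of all finite orbits by Lisovyy and
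Tykhyy \cite{LT}.

Our aim is to prove 1), 2) and 3) without any of these tools. The only inputs
are classical facts about $\SL_2(\IC)$ and three standard facts about PVI,
which are stated in section \ref{sn: imd}. Two changes account for most of the
saving in 2). First, in the variables $X_i$ the Painlev\'e equation becomes a
symmetric polynomial vector field, so it is enough to test one root of the
cubic. Secondly, the ramification indices of $t(s)$ already force the linear
monodromy. (Comparison of branching is listed in \cite{octa} as a check which
is not conclusive in general; here it is conclusive.) In 3) we keep Boalch's
idea of following the prime $7$, which he used for the three exceptional finite
subgroups. Applied to all the short roots of $F_4$, it excludes the cyclic and
dihedral groups as well.

The formulae for $\varphi$ and \eqref{eq: klein} are Boalch's. We prove them,
but do not propose a replacement for Jimbo's formula as a means of discovering
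new solutions. Nor do we revisit the applications to rank three systems in
Sections 7 and 8 of \cite{k2p}.

The paper is arranged as follows. Section \ref{sn: braid} proves 1) and
characterises the Klein orbit by its cycle lengths. Section \ref{sn: imd}
recalls the facts about PVI and derives the symmetric form. Sections
\ref{sn: klein} and \ref{sn: ineq} then prove 2) and 3) respectively.

\section{Braid group orbits}\label{sn: braid}

The braid group $\cB_3$ acts on triples of elements of any group by
\begin{align*}
\be_1(g_3,g_2,g_1)&=(g_2,\,g_2^{-1}g_3g_2,\,g_1),\\
\be_2(g_3,g_2,g_1)&=(g_3,\,g_1,\,g_1^{-1}g_2g_1),
\end{align*}
preserving the product $g_3g_2g_1$. The pure braid group $\cP_3$ is generated
by the three {\em twists}
\begin{equation}\label{eq: twists}
\be_2^2,\qquad \be_1^2,\qquad \be_2^{-1}\be_1^2\be_2 .
\end{equation}

\subsection*{$\bf 2\times2$ case}
The {\em trace data} of a triple $(M_3,M_2,M_1)$ in $\SL_2(\IC)$ are the seven
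numbers
$$m_i=\tr M_i,\qquad m_{ij}=\tr M_iM_j\ \ (i<j),\qquad m_4=\tr M_3M_2M_1.$$
It is classical (see \cite{Magnus}) that they generate the conjugation
invariant polynomials. Thus trace data correspond bijectively to conjugacy
classes of completely reducible triples, and $\cB_3$ acts on them. Writing
$(a,b,c)=(m_{12},m_{23},m_{13})$, they satisfy the Fricke relation
\begin{multline}\label{eq: fricke}
abc+a^2+b^2+c^2+m_1m_2m_3m_4+m_1^2+m_2^2+m_3^2+m_4^2-4\\
=(m_1m_2+m_3m_4)a+(m_2m_3+m_1m_4)b+(m_1m_3+m_2m_4)c.
\end{multline}
Three uses of the identity $\tr AB+\tr A^{-1}B=\tr A\,\tr B$ give
\begin{align*}
\tr(M_2^{-1}M_3M_2M_1)&=m_2m_4-\tr(M_2M_3\cdot M_2M_1)\\
&=m_2m_4-ab+m_1m_3-c.
\end{align*}
With the same calculation for $\be_2$, this shows that
\begin{equation}\label{eq: action}
\begin{aligned}
\be_1(a,b,c)&=(m_1m_3+m_2m_4-c-ab,\ b,\ a),\\
\be_2(a,b,c)&=(a,\ c,\ m_2m_3+m_1m_4-b-ac).
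\end{aligned}
\end{equation}
Formulae \eqref{eq: fricke} and \eqref{eq: action} will be needed only for the
Klein example.

\subsection*{From $\bf 3\times3$ to $\bf 2\times2$}
Let $r_i=1+e_i\otimes\al_i\in\GL_3(\IC)$, $i=1,2,3$, be pseudo-reflections,
where $e_i$ is a vector and $\al_i$ a linear form. A {\em marking} of this
triple is a choice of numbers $t_i,n_i$ such that $t_i^2=\det r_i$, the
eigenvalues of $r_3r_2r_1$ are $n_1^2,n_2^2,n_3^2$, and $t_1t_2t_3=n_1n_2n_3$.
Braids act on marked triples, permuting the $t_i$ and fixing the $n_i$.
Boalch's map $\varphi$ sends a marked triple to the seven numbers
\begin{equation}\label{eq: phi}
m_i=\frac{t_i}{n_1}+\frac{n_1}{t_i},\qquad
m_{ij}=\frac{\tr(r_ir_j)-1}{t_it_j},\qquad
m_4=\frac{n_2}{n_3}+\frac{n_3}{n_2}.
\end{equation}

\begin{thm}\label{thm: equiv}
For every marked triple the numbers \eqref{eq: phi} are the trace data of a
triple in $\SL_2(\IC)$, and $\varphi$ commutes with the action of $\cB_3$.
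Hence if the $r_i$ generate a finite group, their image under $\varphi$ has
finite $\cB_3$ orbit.
\end{thm}

\begin{proof}
To begin with let $r_i=1+e_i\otimes\al_i$ be invertible maps of $\IC^d$, for
any $d$. Put $u_{ij}=\al_i(e_j)$, so that $t_i^2=\det r_i=1+u_{ii}$. Then
\begin{align*}
\tr(r_ir_j)-d+2&=t_i^2+t_j^2+u_{ij}u_{ji}\qquad(i<j),\\
\tr(r_3r_2r_1)-d+3&=\textstyle\sum_i t_i^2+\sum_{i<j}u_{ij}u_{ji}
+u_{32}u_{21}u_{13},\\
\tr(r_1\cdot r_2^{-1}r_3r_2)-d+2&=t_1^2+t_3^2
+(u_{13}-u_{12}u_{23}/t_2^2)(u_{31}+u_{32}u_{21}),\\
\tr(r_1^{-1}r_2r_1\cdot r_3)-d+2&=t_2^2+t_3^2
+(u_{23}+u_{21}u_{13})(u_{32}-u_{31}u_{12}/t_1^2).
\end{align*}
The first two lines come from expanding the products. The last two are
instances of the first, because
$$r_i^{-1}r_jr_i=1+(e_j-u_{ij}e_i/t_i^2)\otimes(\al_j+u_{ji}\al_i).$$
Give weight one to each $t_i^2$ and each $u_{ij}$ with $i<j$, and weight zero
to each $u_{ij}$ with $i>j$. All four right-hand sides are homogeneous of
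weight one. So they are all multiplied by $h^2$ when $u$ is replaced by the
matrix
$$\wt u_{ij}=\begin{cases}h^2u_{ij}& i<j,\\ h^2t_i^2-1& i=j,\\
u_{ij}& i>j.\end{cases}$$

Now take $d=3$ and $h=1/n_1$. We claim that $\wt u$ is singular. Let $w\ne0$
satisfy $r_3r_2r_1w=n_1^2w$, and put $\xi_1=\al_1(w)$, $\xi_2=\al_2(r_1w)$,
$\xi_3=\al_3(r_2r_1w)$. Then $r_i\cdots r_1w=w+\sum_{j\le i}\xi_je_j$, whence
$$\al_i(w)=\xi_i-\sum_{j<i}u_{ij}\xi_j,\qquad
\al_i(r_3r_2r_1w)=t_i^2\xi_i+\sum_{j>i}u_{ij}\xi_j.$$
The first number is $h^2$ times the second, which says that $\wt u\xi=0$. This
proves the claim unless $\xi=0$. In that case $r_3r_2r_1w=w$, so $\wt u=u$; and
$u$ is singular because the three forms $\al_i$ all vanish on $w$ and so are
dependent.

Having rank at most two, $\wt u$ factors as $\wt u_{ij}=\wt\al_i(\wt e_j)$ with
$\wt e_j\in\IC^2$ and $\wt\al_i\in(\IC^2)^*$. The map
$1+\wt e_i\otimes\wt\al_i$ has eigenvalues $1$ and $h^2t_i^2$, so
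$$M_i=(1+\wt e_i\otimes\wt\al_i)/(ht_i)$$
lies in $\SL_2(\IC)$ and has the trace $m_i$ of \eqref{eq: phi}. Compare the
four trace formulae for $u$ (with $d=3$) and for $\wt u$ (with $d=2$). The
first gives $\tr M_iM_j=(\tr(r_ir_j)-1)/(t_it_j)$. The second gives
$$\tr M_3M_2M_1=\frac{h^2(n_1^2+n_2^2+n_3^2)-1}{h^3t_1t_2t_3}
=\frac{n_2^2+n_3^2}{n_2n_3}.$$
Thus $M=(M_3,M_2,M_1)$ has trace data $\varphi(r)$, where $r$ denotes the
marked triple.

Finally, six of the seven traces of $\be_1(M)$ already occur among those of
$M$, and they are rearranged just as the entries of $\varphi(r)$ are. By the
third formula the remaining one is
$$\tr(M_1\cdot M_2^{-1}M_3M_2)=\frac{\tr(r_1\cdot r_2^{-1}r_3r_2)-1}{t_1t_3},$$
which is the $m_{12}$ entry of $\varphi(\be_1r)$. Hence
$\be_1\varphi=\varphi\be_1$. The fourth formula does the same for $\be_2$.
\end{proof}

\begin{rmk}
The matrix $\wt u$ is taken from \cite{k2p} Section 3, where it is derived from
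\cite{BJL}. The same scaling underlies the convolution of \cite{DR1}, and the
calculation with $w$ is the Killing--Coxeter factorisation used in \cite{k2p},
applied to a single vector. The shortcut is the homogeneity of the last two
traces. It makes it unnecessary to compute the braid action on the $3\times3$
invariants, or the relation between them, and it needs no genericity
assumption.
\end{rmk}

\subsection*{Example}
Put $\omega=(1+\ii\sqrt7)/2$. The Klein reflection group is generated
(\cite{ST} 10.1) by the unitary reflections of order two
$$r_1=\frac12\begin{pmatrix}1&-1&-\bar\omega\\-1&1&-\bar\omega\\
-\omega&-\omega&0\end{pmatrix},\quad
r_2=\begin{pmatrix}1&0&0\\0&1&0\\0&0&-1\end{pmatrix},\quad
r_3=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.$$
The products $r_1r_2$, $r_2r_3$, $r_1r_3$, $r_3r_2r_1$ have traces
$1,1,0,\omega$. Following \cite{k2p} we take
$$t_1=t_2=t_3=\ii,\qquad
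(n_1,n_2,n_3)=(e^{3\pi\ii/14},e^{5\pi\ii/14},e^{13\pi\ii/14}).$$
This is a marking. Indeed $n_1n_2n_3=-\ii=t_1t_2t_3$, and with
$\zeta=e^{2\pi\ii/7}$ the $n_j^2$ are $-\zeta^5,-\zeta^6,-\zeta^3$. These have
sum $\omega$ and product $-1$, and three numbers of modulus one are determined
by their sum and product. The image under $\varphi$ is
\begin{equation}\label{eq: klein data}
m_1=m_2=m_3=2\cos\tfrac{2\pi}7,\quad m_4=2\cos\tfrac{4\pi}7,\quad
(a,b,c)=(0,0,1).
\end{equation}
Write $m=m_1$. Then $m_4=m^2-2$ and $m^3+m^2-2m-1=0$. So the three coefficients
on the right of \eqref{eq: fricke} equal $m^3+m^2-2m=1$, and the constant term
on the left is $m^2(m^3+m^2-2m-1)=0$. We obtain the Klein cubic surface
(cf.\ \cite{BP})
\begin{equation}\label{eq: surface}
abc+a(a-1)+b(b-1)+c(c-1)=0.
\end{equation}
It contains the seven-point set
$$O=\{0,1\}^3\setminus\{(1,1,1)\}.$$
The next lemma will let us recognise $O$. It uses the familiar link between the
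period of a twist and the trace which that twist fixes (cf.\ \cite{DM,CL,LT}).

\begin{lem}\label{lem: periods}
If a point $P$ of the surface \eqref{eq: surface} has exact period $2$ or $3$
under each of the twists \eqref{eq: twists}, then $P\in O$.
\end{lem}

\begin{proof}
By \eqref{eq: action}, $\be_2$ fixes $a$ and acts on $(b,c)$ by an affine map
whose linear part has trace $-a$ and determinant $1$. So the linear part $L$ of
$\be_2^2$ has trace $a^2-2$ and determinant $1$. If $P$ has exact period $n>1$,
the nonzero vector $\be_2^2P-P$ is killed by $1+L+\cdots+L^{n-1}$. For $n=2$ or
$3$ this means that $L$ has an eigenvalue of order $n$, so $a^2-2=-2$ or $-1$.
Hence $a\in\{0,\pm1\}$.

The same argument for $\be_1^2$ gives $b\in\{0,\pm1\}$. Applying it to
$\be_2P$, whose middle coordinate is $c$, gives $c\in\{0,\pm1\}$. In
\eqref{eq: surface} the first term is now at least $-1$, and each other term is
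$2$ or $0$ according as its coordinate is $-1$ or not. So no coordinate is
$-1$, and then $abc=0$.
\end{proof}

\section{Isomonodromic deformations}\label{sn: imd}

We will use the following three standard facts about PVI. From now on
$\{i,j,k\}=\{1,2,3\}$ whenever these indices appear together. By the {\em root
values} of $\theta$ we mean the $24$ numbers
$$\pm\theta_1,\ \pm\theta_2,\ \pm\theta_3,\ \pm\theta_4,\qquad
(\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4)/2,$$
which are the scalar products of $\theta$ with the short roots of $F_4$.

\smallskip
{\bf (A)} {\em Hamiltonian form} (Okamoto \cite{Ok}). Put
$(f_1,f_2,f_3)=(y,y-t,y-1)$ and
\begin{gather*}
\kappa=\tfrac12(\theta_1+\theta_2+\theta_3-\theta_4),\qquad
\kappa'=\tfrac12(\theta_1+\theta_2+\theta_3+\theta_4)-1,\\
H=f_1f_2f_3\,p^2-\bigl(\theta_1f_2f_3+(\theta_2-1)f_1f_3+\theta_3f_1f_2\bigr)p
+\kappa\kappa'f_2.
\end{gather*}
If $t(t-1)y'=\partial H/\partial p$ and $t(t-1)p'=-\partial H/\partial y$, then
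$y(t)$ solves PVI (provided $y$ is not identically $0$, $1$ or $t$).

\smallskip
{\bf (B)} {\em Riemann--Hilbert correspondence} (\cite{JM,IIS}; see also
\cite{IU} Sections 3--5, especially Theorem 4.1). The linear monodromy of a
solution of this system satisfies
\begin{equation}\label{eq: local}
M_4M_3M_2M_1=1,\qquad \tr M_l=2\cos\pi\theta_l\quad(l=1,\dots,4).
\end{equation}
Suppose no root value is an integer, and fix a base point $t_0\in(0,1)$. Then a
meromorphic solution germ at $t_0$ is determined by its trace data.
Continuation along simple loops around $t=0,1,\infty$ acts on the trace data by
the three twists \eqref{eq: twists}, or by their inverses, depending on
orientation conventions.

\smallskip
{\bf (C)} {\em Symmetries} (\cite{Ok}; for these coordinates see \cite{icosa}
Section 3). Okamoto's group acts on $\theta$ as the standard affine Weyl group
of type $F_4$. That is, its elements are the maps $\theta\mapsto w\theta+\nu$
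with $w\in W(F_4)$ and $\nu$ in the coroot lattice.

\smallskip
For $\theta=(2,2,2,4)/7$ we have $\kappa=1/7$ and $\kappa'=-2/7$, and the root
values are
\begin{equation}\label{eq: values}
\pm\tfrac27,\ \pm\tfrac47\qquad\text{and}\qquad
\tfrac17(\pm1\pm1\pm1\pm2)\in\{\pm\tfrac17,\pm\tfrac37,\pm\tfrac57\}.
\end{equation}
Each has denominator exactly $7$. In particular all of (B) applies.

\subsection*{A symmetric form}
The functions $f_i$ and $p$ are the variables of Noumi and Yamada's description
of the symmetries of PVI (see \cite{Masuda} Section 3). The Hamiltonian singles
out $f_2$, but this asymmetry disappears if we use the three products $pf_i$ as
coordinates and give up $t$ as the independent variable. As this is only a
change of variables, it may well have been noticed before.

\begin{prop}\label{prop: sym}
Define
$$V_i(X)=(X_i-\theta_i)(X_i-X_j)(X_i-X_k)-X_i(X_i-\kappa)(X_i-\kappa').$$
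Let $X_1,X_2,X_3$ be distinct nonzero meromorphic functions of a local variable
$z$. Suppose there is a function $\rho(z)$ such that $\rho\,dX_i/dz=V_i(X)$ for
$i=1,2,3$. Then
\begin{equation}\label{eq: ty}
t=\frac{X_1-X_2}{X_1-X_3},\qquad y=\frac{X_1}{X_1-X_3}
\end{equation}
parameterise a solution of PVI.
\end{prop}

\begin{proof}
Together with $p=X_1-X_3$, formulae \eqref{eq: ty} invert the change of
variables $X_i=pf_i$. The solutions in (A) are the integral curves of the
vector field
$$D=t(t-1)\,\partial_t+H_p\,\partial_y-H_y\,\partial_p,$$
so it is enough to show that $p\,DX_i=V_i(X)$. For $i=1,2,3$ we have
\begin{align*}
Df_i={}&2f_1f_2f_3\,p-(\theta_if_jf_k+\theta_jf_if_k+\theta_kf_if_j)
+f_i(f_1+f_3)-f_i^2,\\
Dp={}&-(f_1f_2+f_2f_3+f_1f_3)p^2-(f_1+f_3)p-\kappa\kappa'\\
&+\bigl(\theta_i(f_j+f_k)+\theta_j(f_i+f_k)+\theta_k(f_i+f_j)\bigr)p,
\end{align*}
where for $Df_2$ we used $t(t-1)=(f_1-f_2)(f_3-f_2)$. In
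$p\,DX_i=p^2Df_i+X_i\,Dp$ the two terms containing $f_1+f_3$ cancel, leaving
$$(X_i-\theta_i)(X_jX_k-X_iX_j-X_iX_k)+(\theta_j+\theta_k-1)X_i^2
-\kappa\kappa'X_i.$$
The second bracket is $(X_i-X_j)(X_i-X_k)-X_i^2$, and
$\theta_1+\theta_2+\theta_3-1=\kappa+\kappa'$. So the expression is $V_i(X)$.
\end{proof}

\section{The Klein solution}\label{sn: klein}

\begin{thm}\label{thm: klein}
The functions \eqref{eq: klein} define a solution of PVI with
$\theta=(2,2,2,4)/7$, that is, with $(\al,\be,\gamma,\delta)=(9,-4,4,45)/98$.
Its curve is rational, and is a seven-sheeted cover of the $t$-line ramified
only over $0,1,\infty$. The trace data of its seven branches are the points of
$O$, and these form the $\cP_3$ orbit of the image \eqref{eq: klein data} of
the Klein generators under $\varphi$.
\end{thm}

\begin{proof}
Put $E=s^2-s+1$ and
$$v_1=3(s-1)^2/E,\qquad v_2=3s^2/E,\qquad v_3=3/E.$$
The numbers $E(v_i-3)$ are $-3s$, $3(s-1)$ and $-3s(s-1)$, so
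\begin{equation}\label{eq: vieta}
v_j+v_k=6-v_i,\qquad v_jv_k=(v_i-3)^2.
\end{equation}
Hence, with $z=v_1v_2v_3$, each $v=v_i$ satisfies
\begin{equation}\label{eq: z}
z=v(v-3)^2,\quad z-4=(v-1)^2(v-4),\quad \frac{dz}{dv}=3(v-1)(v-3).
\end{equation}
Set $g_i=v_i(7-v_i)$, $Z_i=2(v_i+2)/g_i$ and $X_i=Z_i/7$. By \eqref{eq: vieta},
\begin{equation}\label{eq: diff}
\begin{aligned}
Z_i-Z_j&=\frac{2(v_i-v_j)(v_iv_j+2v_i+2v_j-14)}{g_ig_j}\\
&=\frac{2(v_i-v_j)(v_k-1)(v_k-7)}{g_ig_j}.
\end{aligned}
\end{equation}

\smallskip
{\em The differential equation.} Fix $i$ and write $v,g,Z$ for $v_i,g_i,Z_i$.
For our parameters
$$7^3\,V_i(X)=(Z-2)(Z-Z_j)(Z-Z_k)-Z(Z-1)(Z+2).$$
From \eqref{eq: vieta} we get
\begin{align*}
(v-v_j)(v-v_k)&=3(v-1)(v-3),\\
(v_j-1)(v_k-1)&=(v-1)(v-4),
\end{align*}
and so \eqref{eq: diff} gives
\begin{align*}
(Z-Z_j)(Z-Z_k)&=\frac{4(v-v_j)(v-v_k)(v_j-1)(v_k-1)}{g^2\,v_jv_k}\\
&=\frac{12(v-1)^2(v-4)}{g^2(v-3)}.
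\end{align*}
The other factors are
\begin{gather*}
Z-2=\frac{2(v^2-6v+2)}g,\qquad Z-1=\frac{(v-1)(v-4)}g,\\
Z+2=-\frac{2(v^2-8v-2)}g.
\end{gather*}
Thus $7^3V_i(X)$ is $4(v-1)(v-4)/\bigl(g^3(v-3)\bigr)$ times the left-hand side
of the identity
\begin{multline*}
6(v-1)(v^2-6v+2)+(v+2)(v-3)(v^2-8v-2)\\ =v(v-7)(v^2+4v-14),
\end{multline*}
both sides of which equal $v^4-3v^3-42v^2+98v$. Now $v(v-7)=-g$ and
$dZ/dv=2(v^2+4v-14)/g^2$. Using \eqref{eq: z} we conclude that
$$7^3\,V_i(X)=-\frac{2(v-1)(v-4)}{v-3}\,\frac{dZ}{dv}=-6(z-4)\frac{dZ_i}{dz}.$$
The factor $-6(z-4)$ does not depend on $i$. So Proposition \ref{prop: sym}
applies, with $\rho=-6(z-4)/49$, and \eqref{eq: ty} solves PVI.

\smallskip
{\em The curve.} Let $\Delta=(s-2)(s+1)(2s-1)$ and $q_i=E(7-v_i)$, so that
$$q_1=4s^2-s+4,\qquad q_2=4s^2-7s+7,\qquad q_3=7s^2-7s+4.$$
For $(i,j)=(1,2),(1,3),(2,3)$ the product $E^2(v_i-v_j)(v_k-1)$ equals
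$3\Delta$, $3s\Delta$, $3(s-1)\Delta$ respectively. Therefore, with
$C=-2E/\bigl(3s^2(s-1)^2q_1q_2q_3\bigr)$, formula \eqref{eq: diff} and the
definition of $Z_1$ read
\begin{align*}
Z_1-Z_2&=C\Delta\,q_3^2,& Z_2-Z_3&=C\Delta\,(s-1)^3q_1^2,\\
Z_1-Z_3&=C\Delta\,s^3q_2^2,& Z_1&=-Cs^2(5s^2-8s+5)q_2q_3.
\end{align*}
Taking ratios gives
$$y=-\frac{(5s^2-8s+5)q_3}{s\Delta q_2},\qquad t=\frac{q_3^2}{s^3q_2^2},\qquad
1-t=\frac{(s-1)^3q_1^2}{s^3q_2^2},$$
so our solution is \eqref{eq: klein}.

The $q_i$ are non-proportional real quadratics of discriminant $-63$, so their
six roots are distinct and non-real. Hence $t(s)$ has degree seven, with
ramification indices $2,2,3$ over each of $0,1,\infty$; the triple points are
$s=\infty,1,0$. By the Riemann--Hurwitz formula there is no other ramification.
At $s=\infty$ the function $y$ has a double zero and $t$ a triple zero, so
$y\notin\IC(t)$. Since $7$ is prime, $\IC(t,y)=\IC(s)$. Thus the solution curve
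is the $s$-line, and $y(t)$ has seven distinct branches.

\smallskip
{\em The linear monodromy.} By (B) the seven branches give seven distinct
points of the surface \eqref{eq: surface}. They form a single $\cP_3$ orbit,
because the curve is connected. Each twist permutes them in cycles of lengths
$2,2,3$, these being the ramification indices. By Lemma \ref{lem: periods} they
all lie in $O$, and so they exhaust $O$. In particular one of them is the point
$(0,0,1)$ of \eqref{eq: klein data}.
\end{proof}

\section{Inequivalence Theorem}\label{sn: ineq}

The last assertion turns out to depend only on the parameters, so we can prove
it for every solution of every equivalent equation at once.

\begin{thm}\label{thm: ineq}
Let $\theta$ lie in the orbit of $(2,2,2,4)/7$ under Okamoto's affine $F_4$
group. Then any matrices $M_l\in\SL_2(\IC)$ satisfying \eqref{eq: local}
generate an infinite group. In particular every solution equivalent to the
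Klein solution has infinite linear monodromy group.
\end{thm}

\begin{proof}
The group $W(F_4)$ permutes the short roots, and roots take integer values on
the coroot lattice. So by (C), Okamoto's group only permutes the root values
modulo $\IZ$. By \eqref{eq: values}, every root value of $\theta$ is therefore
a rational number with denominator exactly $7$.

Suppose the $M_l$ generate a finite group. Since $\theta_l$ is a root value and
$M_l$ has eigenvalues $e^{\pm\pi\ii\theta_l}$, each $M_l$ has order $7$ or
$14$. A finite subgroup of $\SL_2(\IC)$ is cyclic, binary dihedral, or of order
$24$, $48$ or $120$. The last three orders are prime to $7$, and in a binary
dihedral group every element outside the cyclic subgroup of index two has order
$4$. So the $M_l$ lie in a cyclic group, and have a common eigenvector.
Applying $M_4M_3M_2M_1=1$ to this vector gives
$$\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4\in2\IZ$$
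for some choice of signs. Thus some root value is an integer, which is a
contradiction.
\end{proof}

\end{document}
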